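\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\wti}[1]{\widetilde{#1}}
\newcommand{\bbslash}{\backslash\backslash}

\title[The dimension formula for dual knots]{A short proof of the dimension formula for singular instanton homology of dual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ye's formula
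\[
\dim \ish(S^3_{p/q}(K),\wti K_{p/q},\omega;\bK)=2q\cdot r_\bK(K)+2|p-q\cdot\nu^\sharp_\bK(K)|\quad\text{for } p/q\neq\nu^\sharp_\bK(K),
\]
together with its versions at the slope $\nu^\sharp_\bK(K)$ and for reduced homology over $\F_2$. A single longitude of the dual knot, supplied by B\'ezout's identity, makes the upper and lower bounds from Bhat's exact triangle agree. The same choice works for all $p/q\ne\nu^\sharp_\bK(K)$, integral or not. At the remaining slope, Floer's exact triangle determines the dimension over $\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

To a knot $J$ in a closed oriented connected $3$-manifold $Y$, Kronheimer--Mrowka \cite{KM11} associated the unreduced and reduced singular instanton homologies $\ish(Y,J)$ and $\ina(Y,J)$. Both can be twisted by a closed unoriented $1$-manifold $\omega\subset Y\backslash J$, the \emph{bundle set}. The unreduced theory of the empty knot is the framed instanton homology $\ish(Y)$.

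This note concerns the dual knot $\wti K_{p/q}\subset S^3_{p/q}(K)$, the core of the solid torus glued in by $p/q$-surgery on a knot $K\subset S^3$. Slopes are always written with $\gcd(p,q)=1$ and $q\geq 1$. The dimension of $\ish(S^3_{p/q}(K))$ was found over $\C$ by Baldwin--Sivek \cite{BS21,BS22} and over every field by Li--Ye \cite{LY25}. Ghosh--Miller Eismeier \cite{GM25} treated $\F_2$ independently. We need only the following part of these results.

\begin{theorem}[{\cite[Theorem 1.1]{LY25}}]\label{thm: framed}
Suppose $K\subset S^3$ is a knot and $\bK$ is a field. There are integers $M=\nu^\sharp_\bK(K)$ and $R=r_\bK(K)\geq 0$ such that
\[
\dim\ish(S^3_{p/q}(K);\bK)=qR+|p-qM|\quad\text{whenever } p/q\neq M.
\]
\end{theorem}

Ye showed that the same two integers govern the dual knots. Our purpose is to give a simpler proof of this theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Ye25}}]\label{thm: main}
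Let $K,\bK,M,R$ be as in Theorem \ref{thm: framed}. For every slope $p/q$ and every bundle set $\omega\subset S^3\backslash K$, the space $\ish(S^3_{p/q}(K),\wti K_{p/q},\omega;\bK)$ is independent of $\omega$ up to isomorphism, and
\[
\dim\ish(S^3_{p/q}(K),\wti K_{p/q},\omega;\bK)=
\begin{cases}
2qR+2|p-qM| & \text{if } p/q\neq M,\\
2R\text{ or }2R+2 & \text{if } p/q=M.
\end{cases}
\]
If $\bK=\F_2$, then the dimension at $p/q=M$ is $2R$, and for every slope
\[
\dim\ina(S^3_{p/q}(K),\wti K_{p/q},\omega;\F_2)=qR+|p-qM|.
\]
\end{theorem}

\begin{remark}
The idea of trapping the dimension between two instances of Bhat's triangle \cite{Bha23} is due to Ye, and we keep it. The argument in \cite[\S 3]{Ye25} passes to the mirror knot, separates integral from non-integral slopes, decomposes the latter into slope triads, and has five cases in all. In two of them an auxiliary surgery has slope $M$, where Theorem \ref{thm: framed} can fail. That gap is closed there by changing the bundle and using a finer result of \cite{LY25} on the two bundles over $S^3_M(K)$.

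The new point here is that the auxiliary surgeries can always be chosen to avoid $M$. In the basis $(\mu,M\mu+\lambda)$, the formula of Theorem \ref{thm: framed} is linear on each quadrant, and B\'ezout's identity gives three auxiliary slopes in one quadrant. All slopes $p/q\neq M$ then follow from one computation. The mirror, the slope triads and the finer result at $M$ are not needed.
\end{remark}

\begin{remark}
Two other steps also become shorter. The independence of $\omega$ is obtained from a direct isomorphism of orbifold bundles, which replaces the study of cobordism maps in \cite[\S 2]{Ye25}. This isomorphism is a form of Kronheimer--Mrowka's flip symmetry \cite[\S 2(iv)]{KM93} (see also \cite[\S 2.3]{XZ19}), which Ye uses as well. At $p/q=M$ we argue by parity, as Ye does, but the parity comes from one application of Floer's triangle over $\F_2$. Sutured instanton homology and changes of coefficients do not enter. For the sutured counterpart of that triangle over $\C$, see \cite[Lemma 4.9]{LY22} and \cite[\S 2.2]{BLY25}.
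\end{remark}

\begin{org}
In \S\ref{sec: homology}, we recall two standard facts about $\ina$ and remove the bundle set. In \S\ref{sec: formula}, we state Bhat's triangle, treat $p/q\neq M$ and then $p/q=M$, and deduce Theorem \ref{thm: main}.
\end{org}

\section{Instanton knot homology}\label{sec: homology}

Let $J\subset Y$ be a knot with tubular neighborhood $N(J)$, and put $Y\bbslash J=Y\backslash\operatorname{int}N(J)$. An empty bundle set is dropped from the notation. The spaces $\ish(S^3)$ and $\ina(S^3,U)$, where $U$ is the unknot, are one-dimensional over every field \cite{KM11}. Over $\F_2$, the reduced and unreduced theories are related by \cite[Lemma 7.7]{KM19}:
\begin{equation}\label{eq: double}
\dim\ish(Y,J,\omega;\F_2)=2\dim\ina(Y,J,\omega;\F_2).
\end{equation}

We also use Floer's surgery triangle, in the following form.

\begin{lemma}[{\cite{Flo90}, \cite[Theorem 2.1]{Sca15}, \cite[\S 5.4]{KM11}}]\label{lem: floer}
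Suppose $C\subset Y\backslash J$ is a framed knot with meridian $\mu_C$. Then there is an exact triangle
\[
\xymatrix{
\ina(Y_0(C),J,\mu_C;\F_2)\ar[rr]&&\ina(Y_1(C),J;\F_2)\ar[dl]\\
&\ina(Y,J;\F_2)\ar[ul]&
}
\]
\end{lemma}

\begin{proof}
We recall how this follows from the references. Let $F$ be a once-punctured torus, and let $c,u\subset F$ be simple closed curves meeting once. Glue $S^1\times F$ to $Y\bbslash J$, matching $S^1$ with the meridian of $J$ and $\partial F$ with a longitude, and call the result $Z$. Excision \cite[\S 5.4]{KM11} identifies $\ina(Y,J,\omega)$ with Floer's instanton homology of $(Z,\omega\cup u)$, taken modulo the involution given by the class in $H^1(Z;\F_2)$ dual to $S^1\times c$.

Surgery on $C$ takes place away from $S^1\times F$. Hence the three bundles remain nontrivial on $S^1\times c$, and \cite[Theorem 2.1]{Sca15} applies to $C\subset Z$. The class dual to $S^1\times c$ extends over the surgery cobordisms, so the triangle descends modulo the involution, exactly as for framed instanton homology \cite[\S 7]{Sca15}.
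\end{proof}

For dual knots of surgeries on $S^3$, the bundle set can be discarded.

\begin{lemma}\label{lem: bundle}
Suppose $(Y,J)=(S^3_{p/q}(K),\wti K_{p/q})$. For every bundle set $\omega$ and every field $\bK$,
\[
\ish(Y,J,\omega;\bK)\cong\ish(Y,J;\bK)\quad\text{and}\quad\ina(Y,J,\omega;\F_2)\cong\ina(Y,J;\F_2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq: double}, it is enough to consider $\ish$. Put $X=Y\bbslash J=S^3\bbslash K$ and $N=N(J)$. Recall from \cite[\S\S 2 and 4]{KM11} that $\ish(Y,J,\omega)$ is the Floer homology of an orbifold $SO(3)$-bundle. One starts from an ordinary bundle on $Y$ with $w_2$ dual to $\omega$, and inserts standard singular models along $J$ and along a Hopf link in a ball of $X$. The connections and the determinant-one gauge group are intrinsic to the orbifold bundle, so it suffices to show that its isomorphism class is independent of $\omega$.

Since $H^2(X;\F_2)=0$, the ordinary bundle is trivial over $X$. The orbifold bundle thus consists of a piece over $X$ and a piece over $N$, neither depending on $\omega$, glued by a map $g:\partial N\to SO(3)$. As $\pi_2(SO(3))=0$, the homotopy class of $g$ is determined by $g_*:\pi_1(\partial N)\to\Z/2$. We show that each of the four classes is represented by an automorphism of the piece over $N$, so that all gluings give isomorphic bundles.

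Use coordinates $(\phi,re^{i\theta})$ on $N=S^1\times D^2$. Let $\rho(t)\in SO(3)$ be the rotation by $t$ about a fixed axis, and let $s$ be a half-turn about a perpendicular axis, so that $s\rho(t)=\rho(-t)s$. The model over $N\backslash J$ is the trivial bundle with connection $d+\frac12\rho'(0)\,d\theta$. A gauge transformation $g$ of it is an orbifold automorphism if
\[
\check g=\rho(\theta/2)\,g\,\rho(-\theta/2)
\]
extends smoothly over the double cover of $N$ branched along $J$. This holds for $g=\rho(\phi)$, where $\check g=\rho(\phi)$, and for $g=\rho(-\theta)s$, where $\check g=s$. The first map is essential on the longitude and trivial on the meridian. The second is essential on the meridian and trivial on the longitude. Their products therefore realize all four classes.
\end{proof}

\section{Dimension formula}\label{sec: formula}

The link between Theorems \ref{thm: framed} and \ref{thm: main} is Bhat's triangle.

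\begin{lemma}[{\cite[Theorems 1.1 and 5.1, Remark 7.5]{Bha23}}]\label{lem: bhat}
Suppose $J\subset Y$ is a framed knot, $n\in\Z$, and $\bK$ is a field. Then there is an exact triangle
\[
\xymatrix{
\ish(Y_n(J);\bK)\ar[rr]&&\ish(Y_{n+2}(J);\bK)\ar[dl]\\
&\ish(Y,J;\bK)\ar[ul]&
}
\]
\end{lemma}

We use exact triangles only numerically: the three dimensions have even sum, and each is at most the sum of the other two.

Fix $K,\bK,M,R$ as in Theorem \ref{thm: framed}, and let $\mu$ and $\lambda$ be the meridian and the Seifert longitude of $K$. For a primitive vector $(x,y)\in\Z^2$, let $d(x,y)$ be the dimension over $\bK$ of the framed instanton homology of the filling of $S^3\bbslash K$ along
\[
x\mu+y(M\mu+\lambda).
\]
Opposite vectors give the same filling. Theorem \ref{thm: framed} and $\dim\ish(S^3;\bK)=1$ together say that
\begin{equation}\label{eq: norm}
d(x,y)=|x|+R|y|\quad\text{whenever } x\neq0.
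\end{equation}

The slope $p/q$ corresponds to $v=(a,q)$, where $a=p-qM$. Write
\[
D=\dim\ish(S^3_{p/q}(K),\wti K_{p/q};\bK).
\]
The vector $v$ is the meridian of $\wti K_{p/q}$. Any $w\in\Z^2$ with $\det(v,w)=\pm1$ is a longitude, and the integral surgeries on $\wti K_{p/q}$ are the fillings along $kv+w$ for $k\in\Z$. Applying Lemma \ref{lem: bhat} to $k=1,3$ and to $k=-1,1$ gives
\begin{equation}\label{eq: bounds}
d(3v+w)-d(v+w)\ \leq\ D\ \leq\ d(v+w)+d(v-w).
\end{equation}
Moreover, $D$ has the same parity as the upper bound. It remains to choose $w$.

\begin{proposition}\label{prop: generic}
If $p/q\neq M$, then $D=2qR+2|p-qM|$.
\end{proposition}

\begin{proof}
We have $a\neq0$ and $\gcd(a,q)=1$, so there is $w=(x,y)\in\Z^2$ with
\[
qx-ay=1\quad\text{and}\quad 0\leq x<|a|.
\]
Then $-1\leq ay<q|a|$, and hence $|y|\leq q$. For every $k\geq1$, the first coordinate of $kv\pm w=(ka\pm x,\,kq\pm y)$ is therefore nonzero with the sign of $a$, and the second is nonnegative. By \eqref{eq: norm},
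\[
d(kv\pm w)=k\,(|a|+qR)\pm(\operatorname{sgn}(a)\,x+Ry).
\]
Thus both bounds in \eqref{eq: bounds} equal $2(|a|+qR)$.
\end{proof}

\begin{remark}
For example, when $p/q=M+1$ the proof takes $w=(0,-1)$. The auxiliary slopes are then $\infty$, $M+\frac12$ and $M+\frac32$. The more obvious pair $M,M+2$ would have involved the one slope that Theorem \ref{thm: framed} omits.
\end{remark}

\begin{proposition}\label{prop: exceptional}
If $p/q=M$, then $D\in\{2R,2R+2\}$. If in addition $\bK=\F_2$, then $D=2R$.
\end{proposition}

\begin{proof}
Now $v=(0,1)$, and we take $w=(1,0)$. By \eqref{eq: norm}, we have $d(v\pm w)=R+1$ and $d(3v+w)=3R+1$. So \eqref{eq: bounds} gives $2R\leq D\leq 2R+2$, and $D$ is even.

Let $\bK=\F_2$, and put $e_n=\dim\ina(S^3_n(K),\wti K_n;\F_2)$ for $n\in\Z$. By \eqref{eq: double} and Proposition \ref{prop: generic},
\[
e_M=D/2\in\{R,R+1\}\quad\text{and}\quad e_{M+1}=R+1.
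\]
Apply Lemma \ref{lem: floer} in $Y=S^3$, where $C$ is $K$ with framing $M$ and $J$ is a meridian of $K$. The knot $J$ is unknotted in $S^3$, and it is isotopic to $\wti K_n$ in every integral surgery $S^3_n(K)$. By Lemma \ref{lem: bundle}, the three terms of the triangle have dimensions $e_M$, $e_{M+1}$ and $1$. Their sum $e_M+R+2$ is even, so $e_M=R$ and $D=2R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lem: bundle} gives the independence of $\omega$ and lets us take $\omega$ empty. Propositions \ref{prop: generic} and \ref{prop: exceptional} then give the claims about $\ish$. Over $\F_2$ they show that $D=2qR+2|p-qM|$ for every slope, and \eqref{eq: double} gives the formula for $\ina$.
\end{proof}

\end{document}
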